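\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{{\mathbb{E}}}
\renewcommand{\S}{{\mathbb{S}}}
\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\diam}{{\rm diam}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Exponential illumination number: a short proof]{A short proof that bodies of constant width can have exponential illumination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arman, Bondarenko and Prymak that a convex body of constant width in $\E^n$ may need exponentially many directions to be illuminated. It gives the lower bound $\tau^n/(16n)$ in every dimension, where $\tau\approx1.047$ is Glazyrin's improved base. Coverings of bounded multiplicity, Chernoff's inequality and the deletion method are all replaced by a comparison of two elementary probabilities.
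\end{abstract}

\maketitle

\section{Introduction}

We write $\S^{n-1}$ for the unit sphere of the Euclidean space $\E^n$, and $B(y,\rho)$ for the closed ball with center $y$ and radius $\rho$. A convex body $K\subset\E^n$ (a compact convex set with interior points) has constant width $d$ if its orthogonal projection onto every line has length $d$. In that case also $\diam K=d$. A direction $\xi\in\S^{n-1}$ illuminates a point $x\in\partial K$ if $x+s\xi$ is interior to $K$ for some $s>0$. The illumination number $I(K)$ is the least size of a set of directions that together illuminate all of $\partial K$.

O.~Schramm~\cite{Sch} bounded $I(K)$ by $(\sqrt{3/2}+o(1))^n$ for bodies of constant width, and G.~Kalai~\cite[Problem~3.3]{K} asked whether exponential growth really occurs. A.~Arman, A.~Bondarenko and A.~Prymak~\cite{ABP} showed that it does, by finding such bodies with $I(K)\ge(\cos(\pi/14)+o(1))^{-n}$. A.~Glazyrin~\cite{Gl} then raised the base from $1/\cos(\pi/14)\approx1.026$ to
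\[
\tau:=(1-c_0^2)^{-1/2}\approx1.047,
\]
where $c_0:=(\sqrt{33}-1)/16\approx0.297$ is the positive root of $8c^2+c=1$. This note gives a simpler proof of both results, in the following form.

\begin{theorem}\label{thm:illum}
In every dimension $n$, some convex body $K\subset\E^n$ of constant width has
\[
I(K)\ge\frac{\tau^n}{16n}.
\]
\end{theorem}

Since $c_0>1/4>\sin(\pi/14)$ and $(16n)^{1/n}\to1$, this contains~\cite[Thm.~1]{ABP}. The only result that we use without proof is the classical completion theorem~\cite[Thm.~54]{E}: \emph{every set of diameter $d$ in $\E^n$ lies in a convex body of constant width $d$.} Diameter at most $d$ suffices, because Minkowski addition of a ball increases the width by any desired amount.

Call two unit vectors $x,y$ \emph{$c$-orthogonal} if $|x\cdot y|<c$. The proof consists of two statements about this relation. The first is geometric.

\begin{lemma}\label{lemma:geom}
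Let $X\subset\S^{n-1}$ be a finite set of pairwise $c_0$-orthogonal vectors. There is a convex body $K$ of constant width with the following property: if $x\in X$ is $c_0$-orthogonal to $\xi\in\S^{n-1}$, then $x\in\partial K$ and $\xi$ does not illuminate $x$.
\end{lemma}

The second is probabilistic and supplies the set $X$.

\begin{lemma}\label{lemma:random}
Let $\frac14\le c\le\frac12$, and let $M$ be a positive integer with $16nM<(1-c^2)^{-n/2}$. There is a finite set $X\subset\S^{n-1}$ such that
\begin{itemize}
\item[(a)] the vectors of $X$ are pairwise $c$-orthogonal, and
\item[(b)] for any $\xi_1,\dots,\xi_M\in\S^{n-1}$, some $x\in X$ is $c$-orthogonal to all of them.
\end{itemize}
\end{lemma}

The plan of completing a set built on well separated points of the sphere comes from~\cite{ABP}. The constants in Lemma~\ref{lemma:geom}, and the idea of taking the auxiliary points from a concentric ball whose diameter is the intended width, come from~\cite{Gl}. Both papers construct circular cones and estimate spherical distances between them. Here one orthogonal projection and one inequality for a sum of two squared distances do that work.

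The main simplification is in Lemma~\ref{lemma:random}. The earlier proofs bound the number of points of $X$ that a single direction can illuminate. For this they take a random family of caps of multiplicity $O(n\log n)$, relying on the calculations of K.~B\"or\"oczky and G.~Wintsche~\cite{BW}, and then delete points to obtain separation. The general version of this method in~\cite[Sect.~2.3]{ABPR1} likewise combines Chernoff's inequality with deletion. We bound no multiplicities and delete nothing, but treat all $M$ directions at once. A sample of $N=nM$ random points is very unlikely to satisfy~(a), yet it is even less likely to violate~(b): the first probability is above $(3/4)^N$ and the second is below it. The ingredients of this comparison are standard. They are a greedy count as in E.~Gilbert's bound for codes~\cite{Gi}, a cap estimate found in~\cite[Lemma~2.2]{Ba} and~\cite{T}, and a net of directions. Random points and a net were used earlier by M.~Nasz\'odi~\cite{N} to produce nearly spherical bodies with large illumination number.

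With $c=1/2$, the same lemma gives the second theorem of~\cite{ABP}.

\begin{theorem}\label{thm:balls}
In every dimension $n$, some finite set of diameter $1$ in $\E^n$ needs at least $(2/\sqrt3)^n/(16n)$ balls of diameter $1$ to be covered.
\end{theorem}

For this covering problem, the base $2/\sqrt3\approx1.155$ has since been improved to about $1.160$ by a different construction~\cite{ABPR2}. The connections of both problems with Borsuk's question are surveyed in~\cite{K}.

\section{Proofs}

The two lemmas are independent of each other. We prove them in order and then deduce the theorems.

\begin{proof}[Proof of Lemma~\ref{lemma:geom}]
Put $a:=\sqrt{2+2c_0}<2$, so that $\|x\pm x'\|\le a$ for distinct $x,x'\in X$. Let $r\in(0,1)$ solve $3r^2-1=ar$. Then $(3r^2+1)^2=(a^2+12)r^2$, and $a^2+12=16(1-c_0^2)$ by the choice of $c_0$. Thus
\begin{equation}\label{eq:r}
3r^2-1=ar\qquad\text{and}\qquad 3r^2+1=4r\sqrt{1-c_0^2}.
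\end{equation}
Define
\[
Y:=B(0,r)\cap\bigcap_{x\in X}B(x,2r).
\]
As $\diam X\le a=3r-1/r<2r$, we have $\diam(X\cup Y)\le2r$. Let $K\supset X\cup Y$ be a convex body of constant width $2r$.

Suppose that $x\in X$, $\xi\in\S^{n-1}$ and $|x\cdot\xi|<c_0$. Project $x$ orthogonally onto $\xi^\perp$ and normalize. This gives a unit vector $u\perp\xi$ with $x\cdot u\ge\sqrt{1-c_0^2}$. We claim that $y:=x-2ru$ belongs to $Y$. Indeed, $\|y-x\|=2r$, and by~\eqref{eq:r}
\[
\|y\|^2=1+4r^2-4r\,(x\cdot u)\le r^2.
\]
For any other $x'\in X$, again by~\eqref{eq:r},
\[
\|y-x\|^2+\|y-x'\|^2=2\|y\|^2+2-2y\cdot(x+x')\le2r^2+2+2ar=8r^2,
\]
so $\|y-x'\|\le2r$. This proves the claim.

Hence $y\in K$, and so $K\subset B(y,2r)$. The line through $x$ with direction $\xi$ is tangent to this ball, because $x-y=2ru\perp\xi$. It therefore misses the interior of $K$. Consequently $x\in\partial K$, and $\xi$ does not illuminate $x$.
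\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:random}]
The hypothesis forces $n>4$, so $t:=c-1/n$ lies in $(0,\frac12)$. For $\eta\in\S^{n-1}$ let
\[
D(\eta):=\{x\in\S^{n-1}:|x\cdot\eta|\ge t\}.
\]

We first recall two volume estimates. The ball $B(t\eta,\sqrt{1-t^2})$ contains the origin and the cap $\{x\in\S^{n-1}:x\cdot\eta\ge t\}$, hence also the sector of the unit ball over this cap. Comparing volumes, and using $1-t^2\le1-c^2+\frac1n\le(1-c^2)(1+\frac4{3n})$, we see that the normalized measure of $D(\eta)$ is at most
\[
2(1-t^2)^{n/2}\le2e^{2/3}(1-c^2)^{n/2}\le4(1-c^2)^{n/2}=:p.
\]
Next, let $\mathcal N$ be a maximal subset of $\S^{n-1}$ with mutual distances greater than $1/n$. Every unit vector is within $1/n$ of a point of $\mathcal N$. The balls of radius $\frac1{2n}$ about the points of $\mathcal N$ are disjoint and lie in $B(0,1+\frac1{2n})$, so $|\mathcal N|\le(2n+1)^n\le(3n)^n$.

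Now put $N:=nM$, so that $Np<1/4$ by hypothesis. Choose $x_1,\dots,x_N\in\S^{n-1}$ independently and uniformly, and let $X:=\{x_1,\dots,x_N\}$.

Let $A$ be the event that $x_k\notin D(x_1)\cup\dots\cup D(x_{k-1})$ for every $k$. It implies~(a). Whatever the earlier points are, $x_k$ meets its requirement with probability at least $1-Np$. Therefore
\[
\P(A)\ge(1-Np)^N>(3/4)^N.
\]

Let $F$ be the event that $X\subset D(\eta_1)\cup\dots\cup D(\eta_M)$ for some $\eta_1,\dots,\eta_M\in\mathcal N$. If~(b) fails for $\xi_1,\dots,\xi_M$, then $F$ occurs: take $\eta_j\in\mathcal N$ within $1/n$ of $\xi_j$, and note that $|x\cdot\xi_j|\ge c$ implies $x\in D(\eta_j)$. There are at most $(3n)^{nM}=(3n)^N$ choices of $\eta_1,\dots,\eta_M$, and for each of them the union has measure at most $Mp$. Therefore
\[
\P(F)\le(3n)^N(Mp)^N=(3Np)^N<(3/4)^N.
\]

So some outcome lies in $A$ but not in $F$, and it satisfies both (a) and~(b).
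\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:illum}]
Let $M$ be the largest integer smaller than $\tau^n/(16n)$. We need a body of constant width with $I(K)>M$, and may assume $M\ge1$. Take $X$ from Lemma~\ref{lemma:random} with $c=c_0$, and then $K$ from Lemma~\ref{lemma:geom}. Given any $M$ directions, some $x\in X$ is $c_0$-orthogonal to all of them. This $x$ is a boundary point of $K$ that none of them illuminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Let $M$ be the largest integer smaller than $(2/\sqrt3)^n/(16n)$; again we may assume $M\ge1$. Take $X$ from Lemma~\ref{lemma:random} with $c=1/2$. By~(a), $\diam X\le\sqrt3$. If a unit vector $x$ lies in $B(z,\sqrt3/2)$, then $z\ne0$ and $2x\cdot z\ge\frac14+\|z\|^2\ge\|z\|$, so $x$ is not $\frac12$-orthogonal to $z/\|z\|$. By~(b), no $M$ balls of diameter at most $\sqrt3$ cover $X$. In particular $\diam X>0$, and it remains to rescale $X$ to diameter~$1$.
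\end{proof}

\end{document}
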